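\documentclass{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,fullpage}
\title{Semicoverings beyond locally wep-connected spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\set}{\mathbf{Set}}
\newcommand{\spaces}{\mathbf{Top}}
\newcommand{\scov}{\mathbf{SCov}}
\newcommand{\wcov}{\mathbf{WCov}}
\newcommand{\tfun}{\mathbf{TopFunc}}
\newcommand{\bs}{\backslash}
\newcommand{\inter}{\operatorname{int}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\begin{document}
\maketitle

\begin{abstract}
Brazas classified the semicoverings of a locally wep-connected space by continuous functors on a topologically enriched fundamental groupoid. Using a coarser enrichment, we classify the semicoverings of every quotient of a contractible space and find the exact range of the original correspondence, which excludes some wep-connected metric continua. For a suitably weakened notion of semicovering, the original enrichment gives a classification over every path connected Hausdorff space.
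\end{abstract}

\section{Introduction}
A semicovering is a local homeomorphism along which paths and homotopies of paths lift uniquely and continuously. Brazas introduced these maps in \cite{Br12}, together with a fundamental groupoid $\pi^{\tau}X$ enriched over topological spaces. He proved that, for a locally wep-connected space $X$, monodromy identifies the category $\scov(X)$ of semicoverings with the category $\tfun(\pi^{\tau}X,\set)$ of continuous set-valued functors \cite[Theorem 7.1]{Br12}. The inverse sends a functor $F$ to an explicit map $p_F$ whose domain is a quotient of a sum of path spaces. The theorem applies to some spaces which are not locally path connected, and this is essential for its application to free topological groups \cite{Br14}. The present paper determines how far this correspondence extends and what replaces it beyond that point.

Later work has simplified the definition of semicovering \cite{Kl15,KMT} and has described the corresponding subgroups when $X$ is locally path connected \cite{FZ13,TPM}. To our knowledge, local wep-connectedness has remained the most general hypothesis for the classification. The closest work to ours is \cite{Br15}, where maps with continuous lifting are studied within the category $\mathbf{Fan}$ generated by contractible spaces. It is shown there that such maps carry the quotient topology of the path space and that monodromy is fully faithful on them; the question of their existence is left open. The category $\mathbf{Fan}$ contains all wep-connected spaces, for which \cite{Br12} already notes that existence is the obstacle.

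We find that the obstacle lies in the topology of the fundamental group. Let $\tX$ be the space of homotopy classes of paths starting at $x_0$, with the quotient topology. Give $\pi_1(X,x_0)$ the finest group topology $\sigma$ for which the function $(\xi,\eta)\mapsto\xi\eta^{-1}$ on $\tX\times_X\tX$ is continuous. This topology is coarser than $\tau$ and defines an enriched groupoid $\pi^{\sigma}X$.

Our main result (Theorem \ref{main}) states that monodromy is an equivalence
\[\scov(X)\simeq\tfun(\pi^{\sigma}X,\set)\]
for \emph{every quotient $X$ of a contractible space}. It also gives the exact range of the correspondence in \cite{Br12}: monodromy and $F\mapsto p_F$ are inverse equivalences for $\pi^{\tau}X$ if and only if $X$ is such a quotient and $\sigma$ and $\tau$ have the same open subgroups. We verify these conditions for a class of spaces which properly contains the locally wep-connected ones. This class is closed under open and perfect images and contains all Hausdorff images of compact contractible spaces. The change of topology cannot be avoided. We construct a wep-connected space for which $\tau$ is the discrete and $\sigma$ the indiscrete topology on $\mathbb{Z}$, and a wep-connected metric continuum over which some $\tau$-open subgroup has no semicovering (Theorem \ref{counter}).

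Two further results concern spaces with arbitrary local structure. Theorem \ref{weak} shows that over \emph{every path connected Hausdorff space}, $\pi^{\tau}X$ classifies the maps with continuous lifting, discrete fibers, and domain a sum of quotients of contractible spaces. These are precisely the semicoverings when $X$ is locally wep-connected. In particular, the existence question of \cite{Br15} has a positive answer for $\tau$-open subgroups of fundamental groups of Hausdorff spaces. For semicoverings themselves, Theorem \ref{range} characterizes the spaces for which some topology on $\pi_1$ yields a classification, and Example \ref{warsaw} shows that no enriched groupoid classifies the semicoverings of the Warsaw circle. Two limitations remain: we have not removed the Hausdorff assumption from Theorem \ref{weak}, and the criterion in Theorem \ref{range} refers to semicoverings rather than to paths alone.

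\section{Continuous lifting and fan-generated spaces}
Throughout, $X$ is a path connected space with basepoint $x_0$, and $G=\pi_1(X,x_0)$. No separation axioms are assumed unless stated. Mapping spaces have the compact-open topology. We write $(\mathcal{P}X)_x$ for the space of paths $I=[0,1]\to X$ starting at $x$, $c_x$ for the constant path, and $\alpha_{[0,t]}$ for the path $s\mapsto\alpha(st)$. Put $P=(\mathcal{P}X)_{x_0}$ and let $e\colon P\to X$ be evaluation at $1$. Let $\Omega=e^{-1}(x_0)$ and let $h\colon\Omega\to G$ take a loop to its class. Numbered references to \cite{Br12} follow the arXiv version of August 2011.

Let $(\Phi X)_x$ be the space of maps from $\Delta=\{(s,t)\in I^2\mid s+t\leq1\}$ to $X$ which send $\{0\}\times I$ to $x$. A map $p\colon Y\to X$ has \textit{continuous lifting} if for each $y\in Y$ it induces homeomorphisms $(\mathcal{P}Y)_y\to(\mathcal{P}X)_{p(y)}$ and $(\Phi Y)_y\to(\Phi X)_{p(y)}$. A \textit{semicovering} is a local homeomorphism with continuous lifting. Coverings are semicoverings, and semicoverings are closed under composition and pullback \cite[\S3]{Br12}. If $p$ has continuous lifting, the endpoint $y\cdot[\alpha]$ of the lift of $\alpha$ at $y$ depends only on the class $[\alpha]$. This defines an action of the fundamental groupoid, the \textit{monodromy} of $p$ \cite[Lemma 2.3]{Br12}. In particular, $p^{-1}(x_0)$ is a right $G$-set.

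Let $\tX$ be the quotient of $P$ by homotopy rel.\ endpoints. The group $G$ acts on the left of $\tX$ by homeomorphisms, and the orbits are the fibers of the endpoint map $\tX\to X$. For a right $G$-set $A$, viewed as a discrete space, put
\[X_A=(A\times\tX)\big/\big((ag,\xi)\sim(a,g\xi)\big).\]
Let $\Theta_A\colon A\times P\to X_A$ be the quotient map and $p_A\colon X_A\to X$ the endpoint map. A $G$-map $A\to A'$ induces a map $X_A\to X_{A'}$ over $X$. If $A=H\bs G$, then $X_A=H\bs\tX$; in general $X_A$ is a topological sum of such spaces, one for each orbit.

If $F$ is a set-valued functor on the fundamental groupoid and $A=F(x_0)$, then $p_A$ is the map $p_F$ of \cite[\S7.1]{Br12}. Indeed, the domain of $p_F$ is defined as a quotient of $\coprod_xF(x)\times(\mathcal{P}X)_x$, and concatenation with a fixed path from $x_0$ to $x$ factors the map on each summand through $\Theta_A$.

\begin{definition}
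A space is \textit{fan-generated} if it is a topological sum of quotients of contractible spaces.
\end{definition}

The path connected fan-generated spaces are the objects of the category $\mathbf{Fan}$ of \cite{Br15}. The next two lemmas are essentially contained in that paper; we include the short proofs.

\begin{lemma}\label{fan}
Every map to $X$ from a sum of contractible spaces factors through $e$. The space $X$ is fan-generated if and only if $e$ is a quotient map.
\end{lemma}
\begin{proof}
Such a map is homotopic to the constant map at $x_0$, and the adjoint of the homotopy is the required map to $P$. If the given map is quotient, so is $e$. Conversely, $(\alpha,t)\mapsto\alpha_{[0,t]}$ contracts $P$.
\end{proof}

\begin{lemma}\label{recognition}
Let $p\colon Y\to X$ have continuous lifting and let $A=p^{-1}(x_0)$. Then $(a,\xi)\mapsto a\cdot\xi$ induces a continuous bijection $X_A\to Y$ over $X$, which is a homeomorphism if and only if $Y$ is fan-generated. Monodromy is faithful on maps with continuous lifting, and fully faithful on those with fan-generated domain.
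\end{lemma}
\begin{proof}
The function is continuous because lifting is continuous, and bijective because monodromy is a groupoid action. The space $X_A$ is a sum of quotients of $P$, so it is fan-generated. Conversely, suppose $Y$ is fan-generated. Each path component $C$ of $Y$ is open and contains some $a\in A$, and $P\cong(\mathcal{P}Y)_a\to C$ is quotient by Lemma \ref{fan}. Hence $A\times P\to Y$ is quotient and $X_A\cong Y$.

A map over $X$ commutes with lifting, so it is determined by its restriction to $A$, which is a $G$-map. Every $G$-map is induced by a map $X_A\to X_{A'}$.
\end{proof}

The lifts in the following lemma are the canonical lifts of \cite[\S7.1]{Br12}.

\begin{lemma}\label{lifting}
Give the set $X_A$ any topology for which $\Theta_A$ and $p_A$ are continuous. Suppose that for each path $\beta$ in $X$, the restriction of $p_A$ to $p_A^{-1}(\beta(I))$ is locally injective. Then $p_A$ has continuous lifting, with monodromy $A$.
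\end{lemma}
\begin{proof}
For $y=\Theta_A(a,\alpha)$ over $x$ and $\beta\in(\mathcal{P}X)_x$, put $y\cdot[\beta]=\Theta_A(a,\alpha\ast\beta)$. This is a groupoid action extending the action on $A$, and it is continuous in $\beta$. The continuous functions
\[(\beta,t)\mapsto y\cdot[\beta_{[0,t]}],\qquad(\phi,z)\mapsto y\cdot[s\mapsto\phi(sz)]\]
on $(\mathcal{P}X)_x\times I$ and $(\Phi X)_x\times\Delta$ give continuous sections of $(\mathcal{P}X_A)_y\to(\mathcal{P}X)_x$ and $(\Phi X_A)_y\to(\Phi X)_x$. It remains to show that lifts of paths are unique; uniqueness for homotopies then follows by restricting to segments from the origin of $\Delta$.

Let $f$ be a lift of $\beta$ and put $y_t=f(t)\cdot[\beta_{[0,t]}]^{-1}$. The lifts $f$ and $s\mapsto y_t\cdot[\beta_{[0,s]}]$ agree at $t$. By local injectivity they agree near $t$, so $y_s=y_t$ for $s$ near $t$. Thus $y_t$ is constant and $f(t)=f(0)\cdot[\beta_{[0,t]}]$.
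\end{proof}

\begin{lemma}\label{inherit}
If $X$ is fan-generated and $p\colon Y\to X$ is a semicovering, then $Y$ is fan-generated.
\end{lemma}
\begin{proof}
Let $A=p^{-1}(x_0)$ and $\Theta(a,\alpha)=a\cdot[\alpha]$. We show that $\Theta\colon A\times P\to Y$ is quotient. Suppose $\Theta^{-1}(O)$ is open, and let $s$ be a continuous section of $p$ over an open set of $X$. If $\alpha\in e^{-1}(s^{-1}(O))$, choose $a$ with $\Theta(a,\alpha)=s(e(\alpha))$. The maps $\Theta(a,-)$ and $s\circ e$ are lifts of $e$ which agree at $\alpha$, so they agree near $\alpha$. Hence $e^{-1}(s^{-1}(O))$ is a neighborhood of $\alpha$. Since $e$ is quotient, $s^{-1}(O)$ is open. Now $O$ is the union of the open sets $s(s^{-1}(O))$.
\end{proof}

\section{The $\spaces$-groupoid $\pi^{\sigma}X$}
Give $\tX\times_X\tX$ its topology as a subspace of $\tX\times\tX$, and define
\[\delta\colon\tX\times_X\tX\to G,\qquad\delta(\xi,\eta)=\xi\eta^{-1}.\]
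This is the translation function familiar from the theory of principal bundles.

\begin{definition}
The topology $\sigma$ is the finest group topology on $G$ for which $\delta$ is continuous. The resulting topological group is denoted $\pi_1^{\sigma}(X,x_0)$.
\end{definition}

It exists because the supremum of all group topologies making $\delta$ continuous is again such a topology. Recall that $\tau$ is the finest group topology for which $h$ is continuous \cite[Proposition 4.1]{Br12}. Since $h(\alpha)=\delta([\alpha],[c_{x_0}])$, the topology $\sigma$ is coarser than $\tau$.

A based map $f$ induces a $\sigma$-continuous homomorphism $f_*$, since the topology pulled back along $f_*$ makes $\delta$ continuous. Left multiplication by the class of a path from $x_1$ to $x_0$ is a homeomorphism between the spaces $\tX$ based at these points, and it changes $\delta$ by conjugation. So the change of basepoint isomorphisms are $\sigma$-homeomorphisms. Transporting $\sigma$ to all hom-sets by translation gives a groupoid $\pi^{\sigma}X$ with continuous composition and inversion, that is, a $\spaces$-groupoid.

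For a $\spaces$-groupoid $\mathcal{G}$, the objects of $\tfun(\mathcal{G},\set)$ are the functors which are continuous on hom-sets, where sets are discrete and function sets have the topology of pointwise convergence. Call a $G$-set \textit{$\sigma$-continuous} or \textit{$\tau$-continuous} if its stabilizers are open in that topology. As in \cite[\S7.4]{Br12}, $F\mapsto F(x_0)$ is an equivalence from $\tfun(\pi^{\sigma}X,\set)$ to the category of $\sigma$-continuous $G$-sets, and likewise for $\tau$. We use these equivalences without further mention.

\begin{lemma}\label{opensub}
Let $H$ be a subgroup of $G$.
\begin{enumerate}
\item $H$ is $\tau$-open if and only if $h^{-1}(H)$ is open. In this case $\{(\alpha,\beta)\mid[\alpha\ast\beta^{-1}]\in H\}$ is open in $P\times_XP$.
\item $H$ is $\sigma$-open if and only if $\delta^{-1}(H)$ is open. In this case each point of $\tX$ has an open neighborhood $U$ with $\delta(U\times_XU)\subseteq H$.
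\end{enumerate}
\end{lemma}
\begin{proof}
The sets $gHk$, for $g,k\in G$, form a subbasis of a group topology, in which the finite intersections of conjugates of $H$ are a neighborhood base at $1$. If $\delta^{-1}(H)$ is open, so is its image $\delta^{-1}(gHk)$ under the homeomorphism $(\xi,\eta)\mapsto(g\xi,k^{-1}\eta)$. This group topology then makes $\delta$ continuous, so $H$ is $\sigma$-open. If $h^{-1}(H)$ is open, concatenation with fixed loops shows that each $h^{-1}(gHk)$ is open, so $H$ is $\tau$-open. The converses are immediate. The last assertion of (1) follows from continuity of concatenation, and that of (2) from $\delta(\xi,\xi)=1$.
\end{proof}

\begin{proposition}\label{sigmacont}
The monodromy of every semicovering of $X$ is $\sigma$-continuous.
\end{proposition}
\begin{proof}
Let $p\colon Y\to X$ be a semicovering and let $H$ be the stabilizer of $a\in p^{-1}(x_0)$. The map $\xi\mapsto a\cdot\xi$ is continuous on $\tX$, and $\delta^{-1}(H)=\{(\xi,\eta)\mid a\cdot\xi=a\cdot\eta\}$. This set is open because $p$ is locally injective.
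\end{proof}

\section{Endpoints of families of paths}
A path $\alpha\in P$ is \textit{well-targeted} if $e(U)$ is a neighborhood of $\alpha(1)$ for each neighborhood $U$ of $\alpha$. It is \textit{locally well-targeted} if, for each such $U$, the endpoints of the well-targeted paths in $U$ form a neighborhood of $\alpha(1)$. The space $X$ is \textit{(locally) wep-connected} if each point is the endpoint of a (locally) well-targeted path in $P$ \cite[Remark 6.5]{Br12}. For wep-connected $X$ the map $e$ is quotient \cite[Proposition 6.2]{Br12}, so $X$ is fan-generated.

We weaken these conditions by allowing finitely many paths to share the work of a single one. A nonempty family of sets is \textit{directed} if any two members lie in a third. Any open cover becomes directed on adding finite unions.

\begin{definition}
Let $f\colon Z\to X$ be a map. For $U$ open in $Z$, let $f_{\sharp}(U)$ be the set of $x\in X$ such that every directed family of open sets covering $U\cap f^{-1}(x)$ has a member whose image is a neighborhood of $x$. We call $f$ \textit{doubly biquotient} if, for each $x\in X$, every directed open cover of $f^{-1}(x)$ has a member $U$ such that $f_{\sharp}(U)$ is a neighborhood of $x$. The space $X$ has \textit{property} (D) if $e$ is doubly biquotient.
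\end{definition}

The operator $f_{\sharp}$ is monotone and $f_{\sharp}(U)\subseteq f(U)$. The condition $f_{\sharp}(Z)=X$ defines the biquotient maps of Michael \cite{Mi68}. Our two-step condition is modeled on the lifting of chains of ultrafilters by which Reiterman and Tholen characterize effective descent maps \cite{RT94,CH02}. No results from descent theory are used below.

\begin{lemma}\label{db}
\begin{enumerate}
\item Doubly biquotient maps are quotient maps.
\item Open surjections and perfect surjections are doubly biquotient.
\item If $g\colon Z'\to Z$ and $f\colon Z\to X$ are doubly biquotient, so is $fg$.
\item If $fg$ is doubly biquotient, so is $f$.
\end{enumerate}
\end{lemma}
\begin{proof}
1. If $f^{-1}(B)$ is open and $x\in B$, then $f_{\sharp}(f^{-1}(B))$ is a neighborhood of $x$ contained in $B$. Surjectivity follows from $f_{\sharp}(\emptyset)=\emptyset$.

2. If $f$ is open, then $f_{\sharp}(U)=f(U)$. If $f$ is a closed surjection with compact fibers, a directed open cover of a fiber has a member containing that fiber. It follows that $f_{\sharp}(U)$ contains the open set $\{x\mid f^{-1}(x)\subseteq U\}$, and that $f$ is doubly biquotient.

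3. We first check that $f_{\sharp}(\inter g_{\sharp}(U))\subseteq(fg)_{\sharp}(U)$. Let $x$ lie in the left side and let $\mathcal{V}$ be a directed open cover of $U\cap(fg)^{-1}(x)$. The sets $\inter g(V)$, $V\in\mathcal{V}$, form a directed cover of $g_{\sharp}(U)\cap f^{-1}(x)$, so some $fg(V)$ is a neighborhood of $x$. Now if $\mathcal{U}$ is a directed open cover of $(fg)^{-1}(x)$, the sets $\inter g_{\sharp}(U)$, $U\in\mathcal{U}$, form a directed open cover of $f^{-1}(x)$. Hence some $(fg)_{\sharp}(U)$ is a neighborhood of $x$.

4. Pull covers back along $g$ and use $(fg)_{\sharp}(g^{-1}(U))\subseteq f_{\sharp}(U)$.
\end{proof}

\begin{proposition}\label{classD}
\begin{enumerate}
\item Every locally wep-connected space has property \textup{(D)}.
\item $X$ has property \textup{(D)} if and only if there is a doubly biquotient map to $X$ from a sum of contractible spaces. In particular, \textup{(D)} does not depend on the basepoint.
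\item If there is an open or perfect surjection $\coprod_iZ_i\to X$, where each $Z_i$ is path connected with property \textup{(D)}, then $X$ has property \textup{(D)}.
\end{enumerate}
\end{proposition}
\begin{proof}
If $U\subseteq P$ is open and contains a well-targeted path ending at $v$, then $v\in e_{\sharp}(U)$. So if $U$ contains a locally well-targeted path ending at $x$, then $e_{\sharp}(U)$ is a neighborhood of $x$. This proves (1). Statement (2) follows from Lemmas \ref{fan} and \ref{db}(4). For (3), compose the given map with the sum of the endpoint maps of the $Z_i$ and apply Lemma \ref{db} and (2).
\end{proof}

Thus a path connected space has (D) if it has an open cover, or a locally finite closed cover, by subspaces with (D). So does every Hausdorff image of a compact contractible space. The latter class includes the uniformly pathwise connected continua, which are the metric images of the Cantor fan \cite{Ku75}.

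\begin{example}\label{twin}
Let $C\subset\mathbb{R}^2$ be the union of the segments from $v=(1,0)$ to the points $(0,0)$ and $(0,1/n)$, $n\geq1$. The continuum $X=C\cup(-C)$ is a union of two closed contractible sets, so it has (D). It is not even wep-connected.

To see this, suppose $\alpha$ is a well-targeted path from $v$ to the origin. Then $\alpha$ is a uniform limit of paths from $v$ to points $(0,1/n)$. Each of these stays in $C$ after its last visit to $v$. Passing to a subsequence, we find $t$ with $\alpha(t)=v$ and $\alpha([t,1])\subseteq C$. Using the points $(0,-1/n)$, we likewise find $s$ with $\alpha(s)=-v$ and $\alpha([s,1])\subseteq-C$. Either of $t\leq s$ and $s\leq t$ gives a contradiction.
\end{example}

We say that $X$ is \textit{locally path connected at $x$} if each neighborhood $V$ of $x$ contains a neighborhood whose points can all be joined to $x$ within $V$.

\begin{lemma}\label{wep}
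Suppose that for each $x\in X$, either $X$ is locally path connected at $x$ or $x$ has a contractible open neighborhood. Then $X$ is wep-connected.
\end{lemma}
\begin{proof}
Let $\alpha\in P$ end at $x$. Any neighborhood of $\alpha\ast c_x$ contains $\alpha\ast\eta$ for all paths $\eta$ from $x$ in some neighborhood of $x$. So in the first case $\alpha\ast c_x$ is well-targeted. In the second case, Lemma \ref{fan} gives a continuous section $s$ of $e$ near $x$, and $s(x)$ is well-targeted.
\end{proof}

\section{Classification Theorems}
The following is the main theorem. Together with Proposition \ref{classD}(1), it contains \cite[Theorem 7.1]{Br12}. We speak of equivalences of categories so as not to keep track of the names of points in fibers.

\begin{theorem}\label{main}
Let $X$ be a path connected space.
\begin{enumerate}
\item If $X$ is fan-generated, in particular if $X$ is wep-connected, then monodromy
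\[\mathscr{M}\colon\scov(X)\to\tfun(\pi^{\sigma}X,\set)\]
is an equivalence with inverse $F\mapsto p_F$.
\item Monodromy and $F\mapsto p_F$ are inverse equivalences between $\scov(X)$ and $\tfun(\pi^{\tau}X,\set)$ if and only if $X$ is fan-generated and every $\tau$-open subgroup of $G$ is $\sigma$-open.
\item The conditions in \textup{(2)} hold whenever $X$ has property \textup{(D)}.
\end{enumerate}
\end{theorem}

Section \ref{existence} settles the existence of semicoverings and Section \ref{proof} completes the proof. Sections \ref{weaksec} and \ref{rangesec} treat spaces which need not be fan-generated.

\subsection{Existence of semicoverings}\label{existence}
\begin{proposition}\label{exist}
Let $A$ be a nonempty $G$-set. Then $p_A\colon X_A\to X$ is a semicovering if and only if $X$ is fan-generated and $A$ is $\sigma$-continuous. In this case its monodromy is $A$.
\end{proposition}
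\begin{proof}
If $p_A$ is a semicovering, its monodromy is $A$ by Lemma \ref{lifting}, so $A$ is $\sigma$-continuous by Proposition \ref{sigmacont}. Also $p_A$ is an open surjection, so $p_A\Theta_A\colon A\times P\to X$ is quotient. Hence $e$ is quotient.

For the converse we may assume that $A=H\bs G$ with $H$ $\sigma$-open. Since $e$ is quotient, $X$ is the orbit space $G\bs\tX$. Orbit maps are open, so $\tX\to X$ and $\tX\to H\bs\tX$ are open, and therefore so is $p_A$. By Lemma \ref{opensub}, $\tX$ is covered by open sets $U$ with $\delta(U\times_XU)\subseteq H$. The image of such a set in $H\bs\tX$ is open, and $p_A$ is injective on it. Thus $p_A$ is a local homeomorphism, and Lemma \ref{lifting} applies.
\end{proof}

For the rest of this subsection and in Section \ref{weaksec}, we use the following notation for a $\tau$-open subgroup $H$. Let $Y=H\bs\tX$, and let $q\colon P\to Y$ and $p\colon Y\to X$ be the canonical maps. Call $U,U'\subseteq P$ \textit{compatible} if $q(\alpha)=q(\beta)$ whenever $\alpha\in U$ and $\beta\in U'$ have the same endpoint. By Lemma \ref{opensub}(1), any two paths with the same image under $q$ have compatible open neighborhoods.

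\begin{proposition}\label{Dopen}
If $X$ has property \textup{(D)}, then every $\tau$-open subgroup $H$ of $G$ is $\sigma$-open.
\end{proposition}
\begin{proof}
For $S\subseteq Y$, let $S^{\circ}$ be the set of $y$ such that $q^{-1}(S)$ is a neighborhood of every point of $q^{-1}(y)$. This operation is monotone and $S^{\circ}\subseteq S$.

\emph{Step 1. If $y=q(\alpha)$ and $\mathcal{O}$ is a directed open cover of $q^{-1}(y)$, then there are $O\in\mathcal{O}$ and a neighborhood $N$ of $\alpha$ with $q(N)\subseteq q(O)^{\circ}$.}

Let $x=\alpha(1)$. For $\beta\in e^{-1}(x)$, define $t_{\beta}\colon P\to P$ by $t_{\beta}(\gamma)=(\alpha\ast\beta^{-1})\ast\gamma$. This map is continuous and preserves endpoints, and $q(t_{\beta}(\beta))=y$. Choose open neighborhoods $U_{\beta}$ of $\beta$ and $N_{\beta}$ of $\alpha$ such that $t_{\beta}(U_{\beta})$ lies in a member of $\mathcal{O}$ and is compatible with $N_{\beta}$. By (D), there are finitely many $\beta_1,\dots,\beta_k$ and an open neighborhood $V$ of $x$ with
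\[V\subseteq e_{\sharp}(U_1\cup\dots\cup U_k).\]
Here we abbreviate the index $\beta_i$ to $i$. Choose $O\in\mathcal{O}$ containing every $t_i(U_i)$, and put $N=e^{-1}(V)\cap\bigcap_iN_i$.

Let $\alpha'\in N$ and $v=\alpha'(1)$, and let $\alpha''$ be any path with $q(\alpha'')=q(\alpha')$. We must show that $q^{-1}(q(O))$ is a neighborhood of $\alpha''$. For each $i$ and each $\gamma\in U_i\cap e^{-1}(v)$, compatibility gives $q(t_i(\gamma))=q(\alpha')=q(\alpha'')$. So there are open neighborhoods $U_{i,\gamma}\subseteq U_i$ of $\gamma$ and $N_{i,\gamma}$ of $\alpha''$ with $t_i(U_{i,\gamma})$ compatible with $N_{i,\gamma}$. Since $v\in V$, finitely many of the sets $e(U_{i,\gamma})$ cover a neighborhood $V'$ of $v$. Intersect $e^{-1}(V')$ with the corresponding sets $N_{i,\gamma}$. The result is a neighborhood of $\alpha''$, and each of its paths has the same image under $q$ as a path in some $t_i(U_i)\subseteq O$.

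\emph{Step 2. Every directed open cover of $q^{-1}(y)$ has a member whose image is a neighborhood of $y$.}

Let $S\subseteq Y$ and $q(\alpha)\in S^{\circ}$. Step 1, applied to the cover $\{\inter q^{-1}(S)\}$, gives a neighborhood $N$ of $\alpha$ with $q(N)\subseteq S^{\circ}$. Thus $q^{-1}(S^{\circ})$ is open, and so $S^{\circ}$ is open. The claim now follows from Step 1, since $y\in q(O)^{\circ}\subseteq q(O)$.

\emph{Step 3. The map $p$ is locally injective.}

Fix $y\in Y$. For $\alpha\in q^{-1}(y)$, the open sets which are compatible with some neighborhood of $\alpha$ form a directed cover of $q^{-1}(y)$. By Step 2 there are compatible open sets $O_{\alpha}$ and $N_{\alpha}\ni\alpha$ with $q(O_{\alpha})$ a neighborhood of $y$. By Step 2 again, there are $\alpha_1,\dots,\alpha_m$ such that
\[S=\bigcup_jq(N_{\alpha_j})\cap\bigcap_jq(O_{\alpha_j})\]
is a neighborhood of $y$. If $z,z'\in S$, then $z\in q(N_{\alpha_j})$ and $z'\in q(O_{\alpha_j})$ for some $j$. So $p(z)=p(z')$ implies $z=z'$.

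The diagonal is therefore open in $Y\times_XY$. Its preimage in $\tX\times_X\tX$ is $\delta^{-1}(H)$, so $H$ is $\sigma$-open by Lemma \ref{opensub}.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{proof}
Suppose $X$ is fan-generated. Monodromy takes values in $\sigma$-continuous $G$-sets by Proposition \ref{sigmacont}. By Lemmas \ref{inherit} and \ref{recognition}, each semicovering with fiber $A$ is naturally isomorphic to $p_A$. By Proposition \ref{exist}, each $\sigma$-continuous $G$-set $A$ is the monodromy of the semicovering $p_A$; the empty set corresponds to the empty semicovering. This proves (1).

If moreover every $\tau$-open subgroup is $\sigma$-open, then the two notions of continuous $G$-set agree, which gives sufficiency in (2). For necessity, apply Proposition \ref{exist} to $A=H\bs G$ for each $\tau$-open $H$, including $H=G$. Statement (3) follows from Lemmas \ref{db}(1) and \ref{fan} and Proposition \ref{Dopen}.\qed

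\begin{corollary}
If $X$ is fan-generated, then the isomorphism classes of nonempty path connected semicoverings of $X$ correspond to the conjugacy classes of open subgroups of $\pi_1^{\sigma}(X,x_0)$. Monodromy $\scov(X)\to\tfun(\pi^{\tau}X,\set)$ is fully faithful, and it is an equivalence if and only if every $\tau$-open subgroup is $\sigma$-open.
\end{corollary}

Every path connected space is covered by the theorem after a canonical refinement of its topology.

\begin{corollary}
Let $X'$ be the set $X$ with the quotient topology defined by $e$. The identity $X'\to X$ induces isomorphisms on $\pi_1^{\tau}$ and $\pi_1^{\sigma}$, and $\scov(X')\simeq\tfun(\pi^{\sigma}X,\set)$.
\end{corollary}
\begin{proof}
The function $(\alpha,t)\mapsto\alpha(t)=e(\alpha_{[0,t]})$ is continuous as a map $P\times I\to X'$. Hence $(\mathcal{P}X')_{x_0}=P$ as spaces. Homotopies rel.\ endpoints are paths in the fibers of $e$, so $X$ and $X'$ have the same $h$, $\tX$ and $\delta$. Finally, $X'$ is fan-generated.
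\end{proof}

\subsection{Weak semicoverings}\label{weaksec}
\begin{definition}
A \textit{weak semicovering} of $X$ is a map $Y\to X$ with continuous lifting and discrete fibers such that $Y$ is fan-generated. These maps, with the maps over $X$ as morphisms, form a category $\wcov(X)$.
\end{definition}

\begin{theorem}\label{weak}
For every path connected Hausdorff space $X$, monodromy
\[\wcov(X)\to\tfun(\pi^{\tau}X,\set)\]
is an equivalence with inverse $F\mapsto p_F$. Moreover, $\wcov(X)=\scov(X)$ if and only if $X$ satisfies the conditions of Theorem \ref{main}\textup{(2)}.
\end{theorem}
\begin{proof}
For a weak semicovering and a point $a$ over $x_0$, the map $\alpha\mapsto a\cdot[\alpha]$ from $\Omega$ to the discrete fiber is continuous. So the stabilizer of $a$ is $\tau$-open by Lemma \ref{opensub}. In view of Lemma \ref{recognition}, the first assertion reduces to showing that $p\colon Y=H\bs\tX\to X$ is a weak semicovering with monodromy $H\bs G$ whenever $H$ is $\tau$-open.

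Let $C\subseteq X$ be the image of a path. Since $X$ is Hausdorff, $C$ is closed and is a quotient of $I$, hence locally path connected. We show that $p$ is locally injective on $p^{-1}(C)$. Lemma \ref{lifting} then gives continuous lifting, and the case of a constant path gives discrete fibers.

Suppose $q(\alpha)=q(\beta)$ and $x=\alpha(1)$. Taking compatible neighborhoods of $\beta$ and $\alpha\ast c_x$, we obtain neighborhoods $N$ of $\beta$ and $V$ of $x$ such that
\begin{equation}\label{star}
q(\beta')=q(\alpha\ast\eta)\quad\text{whenever $\beta'\in N$ and $\eta$ is a path in $V$ from $x$ to $\beta'(1)$.}
\end{equation}
Now let $\alpha$ end at $x\in C$. Apply \eqref{star} with $\beta=\alpha\ast c_x$, and shrink $V$ so that $\alpha\ast\eta\in N$ for all paths $\eta$ from $x$ in $V$. For such paths, $q(\alpha\ast\eta)$ depends only on $\eta(1)$. Choose a path connected open neighborhood $V_0\subseteq V$ of $x$ in $C$, and put
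\[S=\{q(\alpha\ast\eta)\mid\eta\text{ is a path from $x$ in }V_0\}.\]
Then $q(\alpha)\in S$ and $p$ is injective on $S$.

It remains to see that $S$ is open in $p^{-1}(C)$. As $C$ is closed, $q\colon e^{-1}(C)\to p^{-1}(C)$ is a quotient map. Let $q(\beta)=q(\alpha\ast\eta)$ with $\eta$ in $V_0$, and let $N'$ and $V'$ be given by \eqref{star} for the paths $\alpha\ast\eta$ and $\beta$. Choose a path connected open neighborhood $V_1\subseteq V_0\cap V'$ of $\eta(1)$ in $C$. Each $\beta'\in N'\cap e^{-1}(V_1)$ satisfies $q(\beta')=q((\alpha\ast\eta)\ast\eta')$ for a path $\eta'$ in $V_1$, so $q(\beta')\in S$. Hence $q^{-1}(S)$ is open in $e^{-1}(C)$, as required.

The last assertion follows by comparing the first with Theorem \ref{main}(2).
\end{proof}

\subsection{Semicoverings of arbitrary spaces}\label{rangesec}
The next theorem says when some choice of topology on $G$ gives a classification. Its proof follows the usual pattern for Galois categories; compare \cite[\S7]{BS15} and \cite{Kl15}.

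\begin{theorem}\label{range}
For a path connected space $X$, the following are equivalent.
\begin{enumerate}
\item[(a)] The domain of every semicovering of $X$ has open path components.
\item[(b)] Monodromy is a full functor from $\scov(X)$ to $G$-sets.
\item[(c)] For some group topology on $G$, monodromy is an equivalence from $\scov(X)$ to the category of $G$-sets with open stabilizers.
\end{enumerate}
\end{theorem}
\begin{proof}
Clearly (c) implies (b). Assume (b), and let $C$ be a path component of a semicovering space $Y$. The characteristic function of $C$ on the fiber over $x_0$ is a $G$-map to the trivial $G$-set $\{0,1\}$. It extends to a map $Y\to X\times\{0,1\}$ over $X$, and $C$ is the preimage of $X\times\{1\}$. This gives (a).

Assume (a). A $G$-map between the fibers of semicoverings $Y$ and $Y'$ extends to a function $Y\to Y'$ which commutes with path lifting. Its graph is a union of path components of the semicovering space $Y\times_XY'$, so it is open. The projection of the graph to $Y$ is then a bijective local homeomorphism, and the function is continuous. This gives (b).

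To obtain (c), let $\mathcal{H}$ be the family of stabilizers of points over $x_0$ in all semicoverings. It contains $G$ and is closed under conjugation. Fiber products show that it is closed under finite intersections. By (a), each $H\in\mathcal{H}$ is realized by a path connected semicovering $Y$, whose underlying set is $H\bs\tX$ by Lemma \ref{recognition}. Suppose $H\leq H'\leq G$, and give the set $H'\bs\tX$ the quotient topology for the natural surjection $k\colon Y\to H'\bs\tX$. The relation $k(y)=k(y')$ is a union of path components of $Y\times_XY$, so it is open. Since the projections $Y\times_XY\to Y$ are open, $k$ is open. It follows that $H'\bs\tX\to X$ is a local homeomorphism in this topology. By Lemma \ref{lifting} it is a semicovering, so $H'\in\mathcal{H}$.

Thus $\mathcal{H}$ is the family of all open subgroups for the group topology in which it is a neighborhood base at $1$. Every $G$-set with open stabilizers is realized by a sum of path connected semicoverings. Monodromy is faithful by Lemma \ref{recognition} and full by (b).
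\end{proof}

Zeeman's example \cite[Example 6.6.14]{HW60} shows that (b) can fail. The next example shows that, in general, replacing $G$ by a different group or groupoid does not help.

\begin{example}\label{warsaw}
Let $\Gamma=\{(t,\sin(1/t))\mid0<t\leq1\}$, $\Lambda=\{0\}\times[-1,1]$ and $T=\Gamma\cup\Lambda$. The Warsaw circle $W$ is the union of $T$ and a planar arc $B$ which meets $T$ only in its endpoints $(0,-1)$ and $(1,\sin1)$. Let $\varphi\colon W\to W/T$ be the quotient map onto a circle. Identify $W/T$ with $\mathbb{R}/\mathbb{Z}$ so that $B$ runs from $0$ to $1$ in passing from $\Lambda$ to $\Gamma$. Consider the covering space and its subspace
\[Y=\{(w,u)\in W\times\mathbb{R}\mid\varphi(w)=u+\mathbb{Z}\},\qquad Y_0=\{(w,u)\in Y\mid u<0\}\cup(\Gamma\times\{0\}).\]
The set $Y_0$ is an open union of path components, so it is a semicovering space of $W$. It is not closed. Since coproducts in $\scov(W)$ are topological sums, the monomorphism $Y_0\to Y$ is not the inclusion of a summand.

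For any $\spaces$-groupoid $\mathcal{G}$, pullbacks in $\tfun(\mathcal{G},\set)$ are formed objectwise, so monomorphisms are objectwise injective. The complement of a subfunctor is again a subfunctor, so every monomorphism is the inclusion of a summand. Hence $\scov(W)$ is not equivalent to $\tfun(\mathcal{G},\set)$ for any $\mathcal{G}$.
\end{example}

The conditions of Theorem \ref{range} do not force $X$ to be fan-generated. For this reason Theorem \ref{main}(2) has to specify the inverse functor.

\begin{example}
Let $J_0=I\times\{0\}\times\{0\}$ and $J_n=\{(\sin^2(n\pi t),t/n,t/n^2)\mid t\in I\}$ for $n\geq1$. These arcs meet only at the origin $x_0$. Their union $X$ is a continuum containing no simple closed curve. The image of any loop is thus a dendrite, and $G=1$. The set $S$ of free endpoints of the arcs $J_n$, $n\geq1$, is not closed. A path from $x_0$ to the free endpoint of $J_n$ oscillates at least $n$ times between $0$ and $1$ in the first coordinate. So a convergent sequence of paths reaches only finitely many points of $S$, and $e^{-1}(S)$ is closed. Hence $X$ is not fan-generated.

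Given a semicovering of $X$ and a point $y$ over $x_0$, lift each $J_n$ starting at $y$. A section of a local homeomorphism over a closed subset of a paracompact space extends to a neighborhood \cite[II, Th\'eor\`eme 3.3.1]{Go58}. So the lift of $J_0$ extends to a section over an open set containing all but finitely many $J_n$, and it agrees with their lifts by uniqueness. The lifts therefore form a continuous global section through $y$. The images of these sections are open and are the path components. Thus every semicovering of $X$ is a product with a discrete space, and monodromy is an equivalence.
\end{example}

\section{Wep-connected spaces with too few semicoverings}
\begin{theorem}\label{counter}
\begin{enumerate}
\item There is a locally compact, metrizable, wep-connected space $E$ with fundamental group $\mathbb{Z}$ for which $\tau$ is discrete and $\sigma$ is indiscrete. Every semicovering of $E$ is a product with a discrete space.
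\item There is a wep-connected metric continuum $K$ such that some open subgroup of $\pi_1^{\tau}(K)$ is not the stabilizer of a point in any semicovering of $K$.
\end{enumerate}
\end{theorem}

In particular, ``locally'' cannot be deleted from \cite[Theorem 7.1]{Br12}, even for continua. Also, $E$ and the circle have isomorphic groups $\pi_1^{\tau}$ but inequivalent categories of semicoverings. The space $E$ is a half-cylinder to which we attach longer and longer, thinner and thinner mapping cylinders of the map $\varphi$ from Example \ref{warsaw}.

\subsection{The space $E$}
Place $W$ in $\mathbb{C}$ so that $0$ is an interior point of $B$. Regard $\varphi$ as a map onto a circle $\Sigma\subset\mathbb{C}$ with $\varphi^{-1}(0)=\{0\}$. We use the standard facts that $W$ is uniquely arcwise connected and that each path in $W$ lies in an arc containing $0$.

Work in $[0,\infty)\times\mathbb{C}\times\mathbb{C}^{\mathbb{N}}$ with the product topology, and let $\mathbf{e}_n$ be the $n$-th unit vector of $\mathbb{C}^{\mathbb{N}}$. For $n\geq1$, put $\chi_n(u)=\max(0,u-n+1)$ and define
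\[f_n(w,u)=\big(u,\ \chi_n(u)\varphi(w),\ (1-\chi_n(u))\,w\,\mathbf{e}_n\big),\qquad(w,u)\in W\times[0,n].\]
Let
\[E_0=[0,\infty)\times\Sigma\times\{0\},\qquad E_n=f_n(W\times[0,n]),\qquad E=\bigcup_{n\geq0}E_n.\]
Let $L=[0,\infty)\times\{0\}\times\{0\}$, take the origin $o$ as basepoint, and let $r\colon E\to[0,\infty)$ be the first coordinate.

The map $f_n$ is closed, is injective on $W\times[0,n)$, and satisfies $f_n(w,n)=(n,\varphi(w),0)\in E_0$. We have $f_n^{-1}(L)=\{0\}\times[0,n]$, and distinct $E_n$ with $n\geq1$ meet only in $L$. For each $N$, the compact sets $E_n\cap r^{-1}[0,N]$ converge to $L\cap r^{-1}[0,N]$ as $n\to\infty$. So $r$ is proper and $E$ is locally compact. The fibers of $r$ are path connected and meet $L$; hence $E$ is path connected.

\begin{lemma}\label{Ewep}
The open set $E\setminus L$ is contractible, and $E$ is locally path connected at each point of $L$. Thus $E$ is wep-connected.
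\end{lemma}
\begin{proof}
The sets $E_n\setminus L$ form a locally finite closed cover of $E\setminus L$. Indeed, a point with nonzero $n$-th coordinate in $\mathbb{C}^{\mathbb{N}}$ has a neighborhood meeting only $E_n$. Any other point of $E\setminus L$ has nonzero second coordinate, and $\chi_n$ vanishes on $[0,N]$ for $n>N$. Therefore sliding $f_n(w,u)$ to $f_n(w,n)$ is a deformation retraction of $E\setminus L$ onto $E_0\setminus L$, which is contractible.

Let $V$ be a neighborhood of $x\in L$. There are $m$ and an interval neighborhood $J$ of $r(x)$ such that $V$ contains $L\cap r^{-1}(J)$ and $E_n\cap r^{-1}(J)$ for all $n>m$. Each point of these sets can be joined to $x$ in $V$, first within a slice $f_n(W\times\{u\})$ and then along $L$. Each of the closed sets $E_0,\dots,E_m$ either misses $x$ or is locally path connected at $x$. For $n\geq1$ this holds because $f_n$ is closed and $f_n^{-1}(x)$ is a single point of local path connectedness. So $E$ is locally path connected at $x$, and Lemma \ref{wep} applies.
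\end{proof}

\begin{lemma}\label{Etau}
The inclusion $E_0\to E$ induces an isomorphism $\mathbb{Z}\cong\pi_1(E,o)$, and $\pi_1^{\tau}(E,o)$ is discrete.
\end{lemma}
\begin{proof}
Let $N\geq1$ be an integer and $\alpha$ a loop in $r^{-1}[0,N]$. We first deform $\alpha$ into $E_0$ within $r^{-1}[0,N]$. For $n>N$, the $n$-th coordinate of $\alpha$ in $\mathbb{C}^{\mathbb{N}}$ is a loop in $W$, so it lies in an arc containing $0$. Contract all these arcs to $0$ simultaneously, keeping $0$ fixed. This homotopy is continuous in each coordinate, stays in $E$, and ends with a loop in $E_0\cup\dots\cup E_N$. Since $0$ has an arc neighborhood in $W$, the space $W\times[0,n]$ strongly deformation retracts onto $(\{0\}\times[0,n])\cup(W\times\{n\})$. Hence $E_n$ strongly deformation retracts onto $E_n\cap E_0$. Applying this for $1\leq n\leq N$ completes the deformation.

Define $\omega_N\colon r^{-1}[0,N]\to\Sigma$ to be the second coordinate on $E_0$, to send $f_n(w,u)$ to $\varphi(w)$ for $1\leq n\leq N$, and to be $0$ on the closed set $r^{-1}[0,N]\cap\bigcup_{n>N}E_n$. These finitely many definitions agree on overlaps, so $\omega_N$ is continuous. Put $\lambda(\alpha)=\deg(\omega_N\circ\alpha)$. The deformation above shows that this is independent of $N$, since the maps $\omega_N$ agree on $E_0$.

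The loops in $r^{-1}[0,N)$ form an open set on which $\lambda$ is locally constant. So $\lambda$ is locally constant on the whole loop space, and it induces a homomorphism $\pi_1(E,o)\to\mathbb{Z}$. Its composite with the surjection $\pi_1(E_0,o)\to\pi_1(E,o)$ is an isomorphism. Thus both maps are isomorphisms, and the trivial subgroup is $\tau$-open by Lemma \ref{opensub}.
\end{proof}

\begin{lemma}\label{Esigma}
The group $\pi_1^{\sigma}(E,o)$ is indiscrete.
\end{lemma}
\begin{proof}
Let $O$ be a $\sigma$-neighborhood of $1$. There is an open neighborhood $U$ of $[c_o]$ in $\widetilde{E}$ with $\delta(U\times_EU)\subseteq O$. It contains the classes of all paths from $o$ in some neighborhood of $o$. Fix $n$ so large that this neighborhood contains $f_n(W\times\{0\})$. For $w\in T$, let $\eta_w$ parametrize the arc from $0$ to $w$ in $W$, and put
\[\xi_w=[t\mapsto f_n(\eta_w(t),0)]\in U.\]

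Let $\ell$ be the path along $L$ from $o$ to $(n,0,0)$, and let $s_w(t)=f_n(w,n(1-t))$. The circle $\{n\}\times\Sigma\times\{0\}$ contains two arcs from $(n,0,0)$ to $(n,\varphi(T),0)$. The path $t\mapsto f_n(\eta_w(t),n)$ is homotopic to one of them, $\zeta_{\Gamma}$, when $w\in\Gamma$, and to the other, $\zeta_{\Lambda}$, when $w\in\Lambda$. The rectangle $(t,u)\mapsto f_n(\eta_w(t),u)$ therefore gives
\[\xi_w=[\ell\ast\zeta_{\Gamma}\ast s_w]\quad(w\in\Gamma),\qquad\xi_w=[\ell\ast\zeta_{\Lambda}\ast s_w]\quad(w\in\Lambda).\]

The function $w\mapsto\theta_w=[\ell\ast\zeta_{\Lambda}\ast s_w]$ is continuous on all of $T$, and it sends $\Lambda$ into $U$. Since $\Gamma$ is dense in $T$, there is $w\in\Gamma$ with $\theta_w\in U$. Hence $O$ contains
\[g=\delta(\xi_w,\theta_w)=[\ell\ast\zeta_{\Gamma}\ast\zeta_{\Lambda}^{-1}\ast\ell^{-1}].\]
This is a generator of $\pi_1(E_0,o)$ which does not depend on $n$ or $O$. The intersection of all neighborhoods of $1$ is a subgroup containing $g$, so it is the whole group.
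\end{proof}

Lemmas \ref{Ewep}--\ref{Esigma} and Theorem \ref{main}(1) prove Theorem \ref{counter}(1).

\subsection{The continuum $K$}
We obtain $K$ by winding $L$ around a circle. Let $Q$ be the one-point compactification of $E\setminus L$, and let $\kappa\colon E\to Q$ be the map which sends $L$ to $\infty$ and is the identity elsewhere. Define
\[j\colon E\to S^1\times Q,\qquad j(y)=(\exp(2\pi i\,r(y)),\kappa(y)),\qquad K=j(E).\]
Then $K$ is the union of $S^1\times\{\infty\}$ and the graph of a continuous function on $E\setminus L$. So $K$ is closed in $S^1\times Q$, and it is a path connected metric continuum.

\begin{proof}[Proof of Theorem \ref{counter}(2)]
We check wep-connectedness using Lemma \ref{wep}. The complement of $S^1\times\{\infty\}$ in $K$ is homeomorphic to $E\setminus L$, so it is contractible. Let $x=(z,\infty)$ have the basic neighborhood $V=K\cap(J\times(Q\setminus C))$, where $J$ is an open arc and $C\subseteq E\setminus L$ is compact. Choose $N$ with $C\subseteq r^{-1}[0,N)$. If $j(y)\in V$ and $r(y)\geq N$, then $j(y)$ can be joined to $x$ in $V$, first within the image of a fiber of $r$ and then along $J\times\{\infty\}$. The set $j^{-1}(x)\cap r^{-1}[0,N]$ consists of finitely many points of $L$. By Lemma \ref{Ewep}, each has an open neighborhood $O_k$ whose points can be joined to it within $j^{-1}(V)$. Removing the compact set $j(r^{-1}[0,N]\setminus\bigcup_kO_k)$ from $V$ leaves a neighborhood of $x$ whose points can all be joined to $x$ in $V$. Thus $K$ is wep-connected.

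Consider the covering
\[p\colon\widehat{K}=\{(u,b)\in\mathbb{R}\times Q\mid(\exp(2\pi iu),b)\in K\}\to K.\]
The map $\hat{\jmath}=(r,\kappa)\colon E\to\widehat{K}$ lifts $j$. It is injective and proper, so it is a closed embedding. The set $\hat{\jmath}(E\setminus L)$ is open in $\widehat{K}$, because $u-r(b)$ is continuous and integer-valued where $b\neq\infty$. Define $\rho\colon\widehat{K}\to E$ to be $\hat{\jmath}^{-1}$ on $\hat{\jmath}(E)$, and put $\rho(u,b)=(\max(u,0),0,0)$ on the closed set $\widehat{K}\setminus\hat{\jmath}(E\setminus L)$. The two definitions agree on $\hat{\jmath}(L)$. So $\rho$ is continuous and $\rho\hat{\jmath}$ is the identity.

Take $\hat{\jmath}(o)$ and $j(o)$ as basepoints. By Lemma \ref{Etau} and functoriality of $\pi_1^{\tau}$, the subgroup $\ker\rho_*$ is $\tau$-open. A semicovering induces an open embedding on $\pi_1^{\tau}$ \cite[Corollary 5.3]{Br12}, so $H=p_*(\ker\rho_*)$ is open in $\pi_1^{\tau}(K)$. Since $p_*$ is injective and $\rho_*\hat{\jmath}_*$ is the identity, $j_*^{-1}(H)$ is the trivial subgroup of $\pi_1(E,o)$. This subgroup is not $\sigma$-open, by Lemma \ref{Esigma}. As $j_*$ is $\sigma$-continuous, $H$ is not $\sigma$-open either. By Proposition \ref{sigmacont}, $H$ is not a stabilizer in any semicovering of $K$.
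\end{proof}

\end{document}
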